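# A short proof of the categorified Cartan–Eilenberg formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillard proved that the value of a $p$-monadic Mackey 2-functor at a finite group is the bilimit of its values over the extended transporter 2-category. We give an elementary proof that takes about a page after the definitions. One application of the Mackey formula shows that induced objects are free in the bilimit. Cancelling a split epimorphism then gives the theorem.

## 1. Introduction

The stable elements formula [CE, XII.10.1] computes the mod $p$ cohomology of a finite group $G$ from its $p$-subgroups. Maillard categorified it using the Mackey 2-functors of Balmer and Dell'Ambrogio [BD1]. All terms needed below are recalled in §2.

**Theorem A** ([M1, Theorem 3.9]). *Let $\mathbb M$ be a $p$-monadic Mackey 2-functor, $G$ a finite group and $S$ a Sylow $p$-subgroup. Then restriction is an equivalence*
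$$R\colon \mathbb M(G)\longrightarrow L:=\operatorname*{bilim}_{P\in\hat{\mathcal T}_S(G)^{\mathrm{op}}}\mathbb M(P).$$

The theorem applies, for example, to module categories, derived categories and stable module categories in characteristic $p$ [Ba, BD2]. Balmer [Ba] had earlier proved descent for these in the language of stacks. Maillard deduces Theorem A from the following statement, which we also reprove.

**Theorem B** ([M1, Theorem 3.10], stated there for Sylow subgroups). *Let $\mathbb M$ be a 2-functor with the left Beck–Chevalley property, $i\colon S\to G$ the inclusion of any subgroup, and $T=i^*i_!$. Then $L$ is equivalent to the category $\mathbb M(S)^T$ of $T$-algebras.*

### Earlier proofs

I know of two routes to these theorems.

The first is the proof in [M1]. It constructs functors in both directions between $L$ and $\mathbb M(S)^T$. String-diagram calculations, involving a diagonal and an iterated 2-pullback, then verify unitality, associativity, pseudonaturality, and that the functors are mutually inverse.

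The second replaces $L$ by a descent category, using a finality criterion for 2-functors [M3], and applies a 2-categorical version [M2, Theorem 3.2.1] of the Bénabou–Roubaud theorem [BR]. Theorems of Bénabou–Roubaud type have several proofs.

* Kahn [Ka] and Obradović [Ob] match the associativity law with the cocycle condition on a triple fibre product, by direct calculation and by string diagrams respectively.
* Lucatelli Nunes [LN1, LN3] uses doctrinal adjunction, commutation of bilimits and absolute descent for décalage. His result allows any target 2-category.
* Lurie [Lu, Theorem 4.7.5.2] treats ∞-categories, using split cosimplicial objects and the Barr–Beck theorem.

These proofs concern cosimplicial diagrams or their truncations. To give Theorem A, each must also be combined with a comparison between the descent category and $L$.

### What is new

The contribution is the proof, which works directly in $L$. We use the Mackey formula to characterize each component of the required morphism by a property *that passes to restrictions*. Compatibility of the components then follows from uniqueness, and this replaces the coherence calculations.

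The proof of Theorem A uses no Čech nerve, finality argument, iterated pullback, pasting of mates, coequalizer or monadicity theorem. It constructs no inverse functor and does not need Theorem B. Its only outside ingredients are the description of adjunctions by universal arrows and the definition of the Eilenberg–Moore comparison functor [ML, IV.1, VI.3].

Three ideas are borrowed. Studying a limit of categories through the left adjoint of a projection is the strategy of [Lu] and [LN2]. Reading base change as a map of Hom-sets is standard; compare the key lemma of [Ka]. The split coequalizer used for Theorem B comes from the proof of Beck's theorem [ML, VI.7].

## 2. Definitions

### The hypotheses

Let $\mathbf{gpd}^{\mathrm f}$ be the 2-category of finite groupoids, faithful functors and natural isomorphisms. Groups are one-object groupoids. Let $\mathbb M\colon(\mathbf{gpd}^{\mathrm f})^{\mathrm{op}}\to\mathbf{Cat}$ be a strict 2-functor. We write $a^*=\mathbb M(a)$, and $\alpha^*\colon a^*\Rightarrow b^*$ for the image of $\alpha\colon a\Rightarrow b$.

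For faithful functors $i\colon S\to G$ and $u\colon P\to G$, the *isocomma groupoid* $(i/u)$ has as objects the triples $(v,w,\gamma)$ with $v\in S$, $w\in P$ and $\gamma\colon iv\to uw$. Its morphisms are the compatible pairs of morphisms. It comes with faithful projections and a 2-cell
$$j\colon(i/u)\to S,\qquad q\colon (i/u)\to P,\qquad \lambda\colon ij\Rightarrow uq,$$
and is a 2-pullback of $i$ and $u$. Giving a functor $s$ into $(i/u)$ is the same as giving the triple $(js,qs,\lambda s)$.

The 2-functor $\mathbb M$ has the *left Beck–Chevalley property* if every $a^*$ has a left adjoint $a_!$, and the mate $q_!j^*\Rightarrow u^*i_!$ of every such square is invertible. Write $\eta$ and $\varepsilon$ for the unit and counit of $i_!\dashv i^*$. The mate at $x\in\mathbb M(S)$ is, by definition, adjoint to $\lambda^*_{i_!x}\circ j^*\eta_x$. Its invertibility therefore says that
$$\operatorname{Hom}(u^*i_!x,z)\longrightarrow \operatorname{Hom}(j^*x,q^*z),\qquad \xi\longmapsto q^*\xi\circ\lambda^*_{i_!x}\circ j^*\eta_x \tag{1}$$
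is bijective for every $z\in\mathbb M(P)$. This is the *Mackey formula*.

The monad $T=i^*i_!$ has unit $\eta$ and multiplication $\mu=i^*\varepsilon i_!$. The functor $i^*$ is *monadic* if the comparison functor
$$C\colon\mathbb M(G)\to\mathbb M(S)^T,\qquad y\mapsto(i^*y,\,i^*\varepsilon_y)$$
is an equivalence.

A Mackey 2-functor takes values in additive categories and has the left Beck–Chevalley property by definition. We need none of its other axioms. It is *$p$-monadic* if $i^*$ is monadic for every inclusion of groups of index prime to $p$.

From now on, $\mathbb M$ has the left Beck–Chevalley property and $i\colon S\to G$ is the inclusion of a subgroup.

### The extended transporter 2-category

The 2-category $\hat{\mathcal T}_S(G)$ is defined as follows.

* An object is a finite groupoid $P$ with a faithful functor $j_P\colon P\to S$. We put $u_P=ij_P$.
* An arrow $f=(a,\alpha)\colon Q\to P$ is a faithful functor $a\colon Q\to P$ with a 2-cell $\alpha\colon u_Pa\Rightarrow u_Q$. Composition is $(a,\alpha)(b,\beta)=(ab,\beta\circ\alpha b)$. We write $f^*$ for $a^*$.
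* A 2-cell $(a,\alpha)\Rightarrow(a',\alpha')$ is a 2-cell $\theta\colon a\Rightarrow a'$ with $\alpha=\alpha'\circ u_P\theta$.

Call an arrow $(a,\alpha)\colon Q\to P$ *strict* if $j_Pa=j_Q$ and $\alpha=\mathrm{id}$. The group $S$ is an object, with $j_S=\mathrm{id}$, and each $j_P$ is a strict arrow $P\to S$.

### The bilimit

An object $d$ of $L$ consists of objects $d_P\in\mathbb M(P)$ and isomorphisms $d_f\colon f^*d_P\to d_Q$, one for each arrow $f\colon Q\to P$, such that
$$d_{\mathrm{id}}=\mathrm{id},\qquad d_{fg}=d_g\circ g^*d_f,\qquad d_f=d_{f'}\circ\theta^*_{d_P}\ \text{ for }\theta\colon f\Rightarrow f'. \tag{2}$$

For two such objects $c,d$, define the *restriction* of a morphism $\xi\colon c_P\to d_P$ along $f\colon Q\to P$ by
$$\xi|_f=d_f\circ f^*\xi\circ c_f^{-1}\colon\ c_Q\to d_Q.$$
Restriction preserves composites and identities. By (2), we have $\xi|_{\mathrm{id}}=\xi$ and $(\xi|_f)|_g=\xi|_{fg}$. A morphism $\delta\colon c\to d$ of $L$ is a family $\delta_P\colon c_P\to d_P$ with
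$$\delta_P|_f=\delta_Q\qquad\text{for all }f\colon Q\to P.$$

This is the usual model of the bilimit: functors $X\to L$ are exactly pseudo-cones with vertex $X$, and natural transformations between them are exactly modifications. If $\mathbb M$ takes values in additive categories, then $L$ is additive componentwise and is also the bilimit among additive categories.

Define $R\colon\mathbb M(G)\to L$ and $V\colon L\to\mathbb M(S)$ by
$$(Ry)_P=u_P^*y,\qquad (Ry)_{(a,\alpha)}=\alpha^*_y,\qquad Vd=d_S,$$
and in the evident way on morphisms. The identities (2) hold for $Ry$ because $\mathbb M$ is a 2-functor. Finally, put $F=Ri_!$. Then $VR=i^*$ and $VF=T$.

## 3. Proof of Theorem A

**Lemma 1** (induced objects are free). *Let $x\in\mathbb M(S)$, $d\in L$ and $\varphi\colon x\to d_S$. There is a unique morphism $\delta\colon Fx\to d$ with $\delta_S\circ\eta_x=\varphi$.*

*Proof.* Say that a morphism $\xi\colon(Fx)_P\to d_P$ *extends $\varphi$* if
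$$\xi\circ j_P^*\eta_x=d_{j_P}\circ j_P^*\varphi.$$
For $P=S$ this means $\xi\circ\eta_x=\varphi$.

*(a) If $\xi$ extends $\varphi$ and $s\colon Q\to P$ is strict, then $\xi|_s$ extends $\varphi$.* Indeed, $(Fx)_s=\mathrm{id}$ and $j_Ps=j_Q$, so
$$\xi|_s\circ j_Q^*\eta_x=d_s\circ s^*(\xi\circ j_P^*\eta_x)=d_s\circ s^*d_{j_P}\circ j_Q^*\varphi=d_{j_Q}\circ j_Q^*\varphi.$$

*(b) For each $P$ there is exactly one morphism $\delta_P\colon(Fx)_P\to d_P$ all of whose restrictions extend $\varphi$.* Regard $P'=(i/u_P)$ as an object of $\hat{\mathcal T}_S(G)$ through its projection $j$ to $S$, and consider the arrow $\pi=(q,\lambda^{-1})\colon P'\to P$. For any $\xi\colon (Fx)_P\to d_P$ we have
$$\xi|_\pi\circ j^*\eta_x=d_\pi\circ\bigl(q^*\xi\circ\lambda^*_{i_!x}\circ j^*\eta_x\bigr).$$
Since (1) is bijective and $d_\pi$ is invertible, there is exactly one $\xi$ for which $\xi|_\pi$ extends $\varphi$. Call it $\delta_P$.

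Every arrow $f=(a,\alpha)\colon Q\to P$ factors as $f=\pi s$ with $s$ strict. Namely, $s\colon Q\to P'$ is the functor given by the triple $(j_Q,a,\alpha^{-1})$, which is faithful because $js=j_Q$ is. Hence $\delta_P|_f=(\delta_P|_\pi)|_s$ extends $\varphi$, by (a). This proves (b).

*Existence.* Let $f\colon Q\to P$. Every restriction of $\delta_P|_f$ is a restriction of $\delta_P$, and so extends $\varphi$. The uniqueness in (b) gives $\delta_P|_f=\delta_Q$. Thus $\delta$ is a morphism of $L$, and $\delta_S=\delta_S|_{\mathrm{id}}$ extends $\varphi$.

*Uniqueness.* Suppose that $\delta'\colon Fx\to d$ is a morphism and that $\delta'_S$ extends $\varphi$. By (a), every restriction $\delta'_P|_f=\delta'_Q=\delta'_S|_{j_Q}$ extends $\varphi$. So $\delta'_P=\delta_P$ by (b). ∎

Lemma 1 says that $F\dashv V$ with unit $\eta$. The counit $\kappa_d\colon FVd\to d$ is the unique morphism with $V\kappa_d\circ\eta_{Vd}=\mathrm{id}$. For $d=Ry$, the morphism $R\varepsilon_y$ has this property by a triangle identity. Hence
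$$\kappa_{Ry}=R\varepsilon_y. \tag{3}$$
Taking $y=i_!x$ gives $V\kappa_{Fx}=\mu_x$, so the monad of $F\dashv V$ is $(T,\eta,\mu)$. The comparison functor of this adjunction is
$$K\colon L\to\mathbb M(S)^T,\qquad Kd=(Vd,V\kappa_d),\qquad K\delta=\delta_S.$$
By (3), it satisfies $KR=C$.

**Lemma 2.** *The functor $K$ is fully faithful.*

*Proof.* It is faithful because $\delta_P=\delta_S|_{j_P}$ for every morphism $\delta$ of $L$.

Let $\varphi\colon Kd\to Kd'$ be a morphism of algebras. This means that $\varphi\circ e_S=t_S$, where
$$e=\kappa_d\colon FVd\to d,\qquad t=\kappa_{d'}\circ F\varphi\colon FVd\to d'.$$
Put $\delta_P=\varphi|_{j_P}\colon d_P\to d'_P$. Restricting $\varphi\circ e_S=t_S$ along $j_P$ gives $\delta_P\circ e_P=t_P$ for every $P$. Restricting this along any $f\colon Q\to P$ gives
$$\delta_P|_f\circ e_Q=t_Q=\delta_Q\circ e_Q.$$
Now $e_S$ has the section $\eta_{Vd}$, so its restriction $e_Q=e_S|_{j_Q}$ also has a section. Cancelling $e_Q$ gives $\delta_P|_f=\delta_Q$. Thus $\delta$ is a morphism of $L$ with $K\delta=\varphi$. ∎

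**Proof of Theorem A.** The index $[G:S]$ is prime to $p$, so $C=KR$ is an equivalence by hypothesis. In particular, $K$ is essentially surjective. By Lemma 2, $K$ is an equivalence, and therefore so is $R$. ∎

## 4. Proof of Theorem B

Lemmas 1 and 2 did not use monadicity. It therefore suffices to show that every $T$-algebra $(x,h)$ is of the form $Kd$.

The morphism $h\colon Tx\to x$ is a coequalizer of $\mu_x,Th\colon T^2x\rightrightarrows Tx$, split by $\eta_x$ and $\eta_{Tx}$. It thus remains a coequalizer after applying any functor [ML, VI.6–7]. Put $c=Fx$ and consider the pair
$$R\varepsilon_{i_!x},\ Fh\colon\ FTx\rightrightarrows c$$
in $L$. Its components at $P$ are $j_P^*\mu_x$ and $j_P^*Th$. They have the coequalizer
$$e_P:=j_P^*h\colon\ c_P\to d_P:=j_P^*x.$$

For $f\colon Q\to P$, the morphisms $f^*e_P$ and $e_Q$ are coequalizers of two parallel pairs, and these pairs are isomorphic through $(FTx)_f$ and $c_f$. So there is a unique isomorphism $d_f\colon f^*d_P\to d_Q$ with
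$$d_f\circ f^*e_P=e_Q\circ c_f. \tag{4}$$
Uniqueness gives $d_{\mathrm{id}}=\mathrm{id}$. For $g\colon N\to Q$ and $\theta\colon f\Rightarrow f'$, equation (4) and the naturality of $\theta^*$ give
$$(d_g\circ g^*d_f)\circ(fg)^*e_P=e_N\circ c_g\circ g^*c_f=e_N\circ c_{fg},$$
$$(d_{f'}\circ\theta^*_{d_P})\circ f^*e_P=e_Q\circ c_{f'}\circ\theta^*_{c_P}=e_Q\circ c_f.$$
Comparing with (4) and cancelling the split epimorphisms $(fg)^*e_P$ and $f^*e_P$ gives the other two identities in (2). Thus $d$ is an object of $L$, and (4) says that $e\colon Fx\to d$ is a morphism.

Write $Kd=(x,h')$. Then $Ke=h$ is a morphism of algebras $(Tx,\mu_x)\to(x,h')$, so
$$h'\circ Th=h\circ\mu_x=h\circ Th.$$
Composing with $T\eta_x$ gives $h'=h$. Hence $Kd=(x,h)$, and $K$ is an equivalence. ∎

Since $KR=C$, it also follows that for any subgroup $S\le G$, the functor $R$ is an equivalence if and only if $i^*$ is monadic.
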